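\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsfonts,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}

\title{On blowup of the endpoint Lorentz norm of a single velocity component for the Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a blowup time for the Navier-Stokes system in $\R^3$. We show that a bound of arbitrary size on one velocity component in $L_\infty(0,T;L^{3,\infty})$ controls the scaled energies of the whole velocity, up to a factor that grows more slowly than any power of the scale. The singular set then has dimension zero, and no energy is lost at time $T$. With a small power loss, the estimate persists under supercritical assumptions on the component. Hence, at a Type II blowup of power type, the $L^{3,\infty}$ norm of every component grows at a power rate along a sequence of times.
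\end{abstract}

\section{Introduction}

We study the Cauchy problem for a velocity field $v=(v_1,v_2,v_3)$ and a pressure $p$ in $\R^3$:
\begin{equation}\label{ns}
\partial_tv+v\cdot\nabla v-\Delta v=-\nabla p,\qquad \operatorname{div}v=0,
\end{equation}
\begin{equation}\label{ic}
v(\cdot,0)=v_0\in C_0^\infty(\R^3),\qquad \operatorname{div}v_0=0 .
\end{equation}
By \cite{Le}, this problem has a smooth solution on a maximal interval $[0,T[$, and all its $L_2$-based Sobolev norms are bounded on compact subintervals. The pressure is $p=\mathcal R_i\mathcal R_j(v_iv_j)$, where $\mathcal R_i$ are the Riesz transforms. For $t<T$,
\begin{equation}\label{energy}
\int\limits_{\R^3}|v(x,t)|^2dx+2\int\limits_0^t\int\limits_{\R^3}|\nabla v|^2dxdt'=\int\limits_{\R^3}|v_0|^2dx .
\end{equation}
Throughout the paper $T$ is finite, that is, $T$ is a blowup time. As $t\uparrow T$, $v(\cdot,t)$ converges weakly in $L_2$ to a limit $v(\cdot,T)$. We say that \emph{no energy is lost at $T$} if the convergence is strong, or equivalently if (\ref{energy}) holds for $t=T$. The singular set $\Sigma$ consists of those $x$ for which $v$ is unbounded in $B(x,r)\times]T-r^2,T[$ for all small $r$.

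Many critical norms of the full velocity are known to blow up at $T$. The $L_3$ norm is unbounded \cite{ESS} and tends to infinity \cite{Ser12}. The same is true of the Lorentz norms $L^{3,q}$ with $q<\infty$, see \cite{Phuc} and Barker and Seregin \cite{BS}. The endpoint space $L^{3,\infty}$, left open in \cite{BS}, is different. It admits singularities of the form $|x|^{-1}$, and a bound in it is one of the standard ways to say that a blowup is of Type I. Recently a Type II blowup with a smooth force has been constructed by OpenAI, and an unforced, discretely self-similar Type I blowup has been announced by Alp\"oge and Buckmaster; see \cite{LR} for an account and references. Neither result is used below. They indicate that a bound in $L^{3,\infty}$ should be expected to restrict the type of a singularity rather than to exclude it.

Much less is known when only one component of $v$ is controlled. This problem goes back to Neustupa and Penel \cite{NP}; see also \cite{KZ,CT,ZP}. Suppose that
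\begin{equation}\label{hyp}
v_3\in L_a(0,T;L_b(\R^3)),\qquad \delta:=\frac2a+\frac3b-1 .
\end{equation}
Chae and Wolf \cite{CW} excluded blowup in the subcritical case $\delta<0$. Wang, Wu and Zhang \cite{WWZ} reached $\delta=0$ for $3<b<\infty$, with $L_a$ replaced by the smaller space $L^{a,1}$. There are also criteria in critical Sobolev and Besov classes of positive smoothness, see \cite{CZ,HLLZ,LYZ} and the recent paper \cite{GXZ}, and a smallness criterion in an almost critical space \cite{CGZ}. In all of these results the norm of $v_3$ is small at small scales, either by assumption or by absolute continuity.

This leads to the following question. How much of the solution is controlled by one component whose norm is critical but large, or even supercritical?

To state our answer, we write $x=(x',x_3)$ and put
$$S(z,r):=\{x\in\R^3:|x_3-z|<r\},\qquad I(t,r):=\,]t-r^2,t[\,\cap\,]0,T[,$$
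$$A(r):=\sup_{z\in\R,\ 0\leqslant t<T}\ \frac1r\int\limits_{S(z,r)}|v(x,t)|^2dx,$$
$$E(r):=\sup_{z\in\R,\ 0<t\leqslant T}\ \frac1r\int\limits_{I(t,r)}\int\limits_{S(z,r)}|\nabla v|^2dxdt',$$
and $G(r):=1+A(r)+E(r)$. These quantities are scale invariant. Since every ball lies in a slab, they dominate the scaled energies of Caffarelli, Kohn and Nirenberg \cite{CKN} at all points. The identity (\ref{energy}) gives only $G(r)\leqslant1+2\|v_0\|_{L_2}^2/r$, so that
$$\kappa:=\limsup_{r\to0}\frac{\log G(r)}{\log(1/r)}\in[0,1].$$

\begin{theorem}\label{endpoint}
Let $T$ be a blowup time and suppose that
\begin{equation}\label{weak}
\sup_{0<t<T}\|v_3(\cdot,t)\|_{L^{3,\infty}(\R^3)}<\infty .
\end{equation}
Then there is an absolute constant $C$ such that, for all sufficiently small $r$,
\begin{equation}\label{main}
G(r)\leqslant\exp\Big(C\sqrt{\log\tfrac1r\,\log\log\tfrac1r}\,\Big).
\end{equation}
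In particular $\kappa=0$. Moreover,
\begin{equation}\label{mixed}
\sup_{0<t<T}\int\limits_{\R}\Big(\int\limits_{\R^2}|v(x',x_3,t)|^2dx'\Big)^mdx_3<\infty
\end{equation}
for every $1\leqslant m<\infty$, the set $\Sigma$ has Hausdorff dimension zero, and no energy is lost at $T$.
\end{theorem}

The next theorem treats the supercritical case.

\begin{theorem}\label{super}
Let $T$ be a blowup time, and let (\ref{hyp}) hold with $\frac52\leqslant b<\infty$, $1\leqslant a\leqslant\infty$ and $0\leqslant\delta\leqslant\frac12$. There are positive constants $C_*$ and $c_*$, depending only on $b_0:=\max\{b,3\}$, such that
\begin{itemize}
\item[(i)] $\kappa\leqslant C_*\sqrt\delta$;
\item[(ii)] (\ref{mixed}) holds whenever $1\leqslant m<\infty$ and $m\sqrt\delta\leqslant c_*$;
\item[(iii)] $\dim_H\Sigma\leqslant C_*\sqrt\delta$;
\item[(iv)] no energy is lost at $T$ if $2\sqrt\delta\leqslant c_*$.
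\end{itemize}
\end{theorem}

By rotation, $v_3$ can be replaced with any component $v\cdot e$. This gives a necessary condition for Type II blowup of power type.

\begin{corollary}\label{rate}
There is an absolute constant $c_0>0$ with the following property. Suppose that, for some $0<\theta\leqslant1$, there are $x_k\in\R^3$, $t_k<T$ and $r_k\to0$ such that
\begin{equation}\label{typeII}
\frac1{r_k}\int\limits_{B(x_k,r_k)}|v(x,t_k)|^2dx\geqslant r_k^{-\theta}.
\end{equation}
Then, for every unit vector $e$,
$$\limsup_{t\uparrow T}\,(T-t)^{c_0\theta^2}\|v(\cdot,t)\cdot e\|_{L^{3,\infty}(\R^3)}=\infty .$$
If energy is lost at $T$, the same conclusion holds with $\theta=1$.
\end{corollary}

Here, as usual,
$$\|f\|_{L^{3,\infty}(\R^3)}:=\sup_{\lambda>0}\lambda\,|\{x:|f(x)|>\lambda\}|^{\frac13}.$$
The bound (\ref{mixed}) is almost critical, since the case $m=\infty$ is scale invariant. For the model singularity $|x|^{-1}$, the integral over the plane $x_3=z$ diverges like $\log(1/|z|)$. So one should not expect $m=\infty$, or the boundedness of $G$, under (\ref{weak}).

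Theorem \ref{super} also gives $\kappa=0$ when $v_3$ obeys Leray's rate
$$\|v_3(\cdot,t)\|_{L_s}\leqslant M(T-t)^{-\frac{s-3}{2s}}$$
for some $3<s<\infty$, however large $M$ is. It also yields an exponent $b_1<3$ such that no energy is lost if one component is bounded in $L_{b_1}$. Type II scenarios of power type have been studied by Seregin \cite{Ser24} under assumptions on the full velocity. We are not aware of an earlier improvement of the bound $\kappa\leqslant1$ under (\ref{weak}), or under (\ref{hyp}) with $\delta>0$.

We stress what is not proved. We do not show that the scaled energies on balls are bounded. We do not settle whether (\ref{hyp}) with $\delta=0$ implies regularity, which is conjectured in \cite{LYZ}. The half-space is not treated.

Let us describe the proof. As in \cite{CW,WWZ}, we test the local energy identity with the backward heat kernel in the variable $x_3$. The resulting flux contains the factor $v_3$, so it is at most quadratic in the uncontrolled components. When the norm of $v_3$ is large, this alone allows $G$ to grow by a large factor at each dyadic scale, which is no better than (\ref{energy}). However, the flux is comparable to $G$ only if a substantial part of the energy of a slab is concentrated in the horizontal directions.

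The new ingredient, Lemma \ref{interaction}, says that such a concentration cannot occur in a thin slab alone. It has to be accompanied by a comparable scaled energy in a much thicker slab. We obtain it by testing (\ref{ns}) with a solenoidal field whose pairing with $v$ involves only $v_3$, and whose pairing with $v\otimes v$ has a positive principal part in the thin slab. The positivity comes from the Hessian of a convex function, an idea used by Seregin and \v Sver\'ak \cite{SS} for their pressure criterion. To follow concentrations that move quickly, we integrate this identity against the energy density, in the manner of the interaction Morawetz estimates for dispersive equations \cite{CKSTT,PV}. As a result, $G$ grows by only a power of $n$ over $n$ dyadic scales, provided it is already larger than a fixed power of $2^n$. Optimising in $n$ gives (\ref{main}).

\section{Proof of Theorem \ref{super}}

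We write $v=(v',w)$, so that $w=v_3$, and denote by $\nabla'$ the gradient in $x'$. Let
$$N:=\|w\|_{L_a(0,T;L_b(\R^3))},\qquad U(z,t):=\int\limits_{\R^2}|v(x',z,t)|^2dx',$$
and $U_0:=\sup_zU(z,0)<\infty$. Positive constants $c$ and $C$ depend only on $b_0$ and may change from line to line. Constants $C_v$ may also depend on the solution and on the exponents under discussion. We shall use the local energy identity
\begin{equation}\label{lei}
\partial_t|v|^2-\Delta|v|^2+2|\nabla v|^2+\operatorname{div}\big((|v|^2+2p)v\big)=0
\end{equation}
and the scaled flux
$$P(z,t,r):=\frac1{r^2}\int\limits_{I(t,r)}\int\limits_{\R^3}\exp\Big(-\frac{|x_3-z|}r\Big)|w|\,(|v|^2+2|p|)\,dxdt' .$$
Let $P(r)$ be its supremum over $z\in\R$ and $0<t\leqslant T$.

The rescaled solution $rv(rx,r^2t)$ has quantities $A,E,G,P$ at scale $\lambda$ equal to those of $v$ at scale $r\lambda$. The norm of its third component is $Nr^{-\delta}$. Covering a thick slab by thin ones, we also see that
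\begin{equation}\label{mono}
A(Hr)\leqslant2A(r)\qquad\mbox{for }H\geqslant1 .
\end{equation}

The first three lemmas are stated at unit scale and will be applied to rescaled solutions. In them $G$ stands for $G(1)$, $I$ is any of the intervals $I(t,1)$, and $M$ is any number with $M\geqslant\max\{2,N\}$. We split $S(z,1)$ into the boxes
$$K_\nu:=(\nu+[0,1[^2)\times]z-1,z+1[,\qquad\nu\in\mathbb Z^2,$$
and put
$$\alpha(z,t):=\sup_\nu\int\limits_{K_\nu}|v|^2dx,\qquad D(z,t):=\int\limits_{S(z,1)}(|v|^2+|\nabla v|^2)dx .$$
Thus $\alpha\leqslant G$ and $\int_ID(z,t)dt\leqslant G$.

\begin{lemma}\label{slab}
Let $\frac52\leqslant s\leqslant b_0$, $s'=s/(s-1)$, and let $J\geqslant2$ be an integer. For every $z\in\R$ and $0\leqslant t<T$,
\begin{equation}\label{vel}
\|v\|^2_{L_{2s'}(S(z,1))}\leqslant C\alpha^{\frac1s}\,G^{1-\frac5{2s}}D^{\frac3{2s}},
\end{equation}
\begin{equation}\label{pres}
\|p\|_{L_{s'}(S(z,1))}\leqslant C\|v\|^2_{L_{2s'}(S(z,J))}+CJ^{-\frac2s}G .
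\end{equation}
Moreover,
\begin{equation}\label{cubic}
\Big\|\int\limits_{S(z,2)}(|v|^3+|p|^{\frac32})dx\Big\|_{L_{4/3}(I)}\leqslant CG^{\frac32}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha_\nu$ and $D_\nu$ be the integrals of $|v|^2$ and $|v|^2+|\nabla v|^2$ over $K_\nu$. Put $\beta=\frac{3}{2(s-1)}\leqslant1$. The Gagliardo-Nirenberg inequality gives
$$\int\limits_{K_\nu}|v|^{2s'}dx\leqslant C\alpha_\nu^{s'-\beta}D_\nu^{\beta}\leqslant C\alpha^{s'-1}\alpha_\nu^{1-\beta}D_\nu^\beta .$$
By H\"older's inequality, the sum over $\nu$ is at most $C\alpha^{s'-1}G^{1-\beta}D^\beta$. This is (\ref{vel}).

Next write $p=p_1+p_2$, where $p_1=\mathcal R_i\mathcal R_j(v_iv_j\mathbf 1_{S(z,J)})$. The Calder\'on-Zygmund theorem bounds $p_1$ by the first term in (\ref{pres}). For $x\in S(z,1)$,
$$|p_2(x)|\leqslant C\int\limits_{|y_3-z|\geqslant J}|x-y|^{-3}|v(y)|^2dy .$$
The $L_{s'}(dx')$ norm of $|x-y|^{-3}$ is at most $C|x_3-y_3|^{-1-2/s}$, and $|x_3-y_3|\geqslant|y_3-z|/2$. By Minkowski's inequality,
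$$\|p_2(\cdot,x_3)\|_{L_{s'}(\R^2)}\leqslant C\int\limits_{|y_3-z|\geqslant J}|y_3-z|^{-1-\frac2s}U(y_3,t)dy_3\leqslant CJ^{-\frac2s}A(1).$$
This proves (\ref{pres}).

For $s=3$, (\ref{vel}) gives $\int_{S(z,1)}|v|^3dx\leqslant CG^{3/4}D^{3/4}$. Together with (\ref{pres}) for $s=3$ and $J=2$, this gives (\ref{cubic}).
\end{proof}

The following estimate is the main point of the paper.

\begin{lemma}\label{interaction}
For all $R\geqslant2$, $H\geqslant1$ and $z\in\R$,
\begin{equation}\label{int}
\int\limits_I\alpha(z,t)^2dt\leqslant C\Big(\frac{G^2}R+G\,A(H)+R^3HM\,G^{\frac{15}8}\Big).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $z=0$. By monotone convergence, it is enough to consider a compact interval $I=[t_1,t_2]\subset[0,T[$ of length at most one.

\emph{Step 1. The test field.} Fix $\chi\in C_0^\infty(]-2,2[)$ with $0\leqslant\chi\leqslant1$ and $\chi=1$ on $[-1,1]$. Put
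$$\chi_H(x_3):=\frac1H\chi\Big(\frac{x_3}H\Big),\qquad\sigma(x_3):=\int\limits_{-\infty}^{x_3}(\chi-\chi_H)d\xi .$$
The function $\sigma$ is supported in $[-2H,2H]$. It is bounded, together with each of its derivatives, uniformly in $H$.

Fix $\zeta\in C_0^\infty(\{|x'|<2\})$ with $0\leqslant\zeta\leqslant1$ and $\zeta=1$ for $|x'|\leqslant1$, and put
$$\phi(x'):=(1+|x'|^2)^{\frac12}\,\zeta(x'/R).$$
The Hessian of $(1+|x'|^2)^{1/2}$ is bounded, and its eigenvalues are at least $(1+|x'|^2)^{-3/2}$. The terms of $\nabla'^2\phi$ in which $\zeta$ is differentiated are bounded by $C/R$. Hence, for $\xi\in\R^2$,
\begin{equation}\label{hess}
\Big(c\,\mathbf 1_{\{|x'|<2\}}-\frac CR\Big)|\xi|^2\leqslant\nabla'^2\phi(x')\xi\cdot\xi\leqslant C|\xi|^2 .
\end{equation}
For $y\in\R^2$, define
$$\psi(x):=\sigma(x_3)\phi(x'-y),\qquad\varphi:=\nabla\partial_3\psi-e_3\Delta\psi .$$
The field $\varphi$ is smooth, compactly supported and divergence free. The derivatives of $\psi$ of order at most four are bounded by $CR$ and are supported in
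$$\mathcal B:=\{x:|x'-y|\leqslant2R,\ |x_3|\leqslant2H\}.$$
We have $1\leqslant|\mathcal B|\leqslant CR^2H$ and, by (\ref{mono}), $\int_{\mathcal B}|v|^2dx\leqslant CHG$.

Since $\operatorname{div}v=0$, the momentum
$$Y(y,t):=\int v\cdot\varphi\,dx=-\int w\,\Delta\psi\,dx$$
involves $w$ only. We estimate it and its derivatives by H\"older's inequality on $\mathcal B$, once with $w\in L_b$ and once with $w\in L_2$. This gives
\begin{equation}\label{Y}
|Y|+|\nabla_yY|+|\nabla^2_yY|\leqslant CR^3H\,h(t),
\end{equation}
where
$$h(t):=\min\{\|w(\cdot,t)\|_{L_b},G^{\frac12}\}.$$

\emph{Step 2. The momentum identity.} Testing (\ref{ns}) with $\varphi$ eliminates the pressure:
$$\partial_tY=\int\nabla^2\partial_3\psi\,v\cdot v\,dx-\int w\,v\cdot\nabla\Delta\psi\,dx-\int w\,\Delta^2\psi\,dx .$$
The only term on the right without a factor $w$ is
$$\int(\chi-\chi_H)(x_3)\,\nabla'^2\phi(x'-y)\,v'\cdot v'\,dx .$$
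The remaining terms, and also $\int_{\mathcal B}w^2dx$, are bounded in absolute value by
$$CR\int\limits_{\mathcal B}|w|(|v|+1)dx\leqslant CR\|w\|_{L_b}|\mathcal B|^{\frac12}\big(\|v\|_{L_2(\mathcal B)}+|\mathcal B|^{\frac12}\big)\leqslant CR^3HG^{\frac12}\|w\|_{L_b}.$$
Introduce the horizontal energy density
$$\rho(x',t):=\int\limits_\R\chi(x_3)|v(x',x_3,t)|^2dx_3 .$$
Then $\int\rho\,dx'\leqslant2G$, while $\int\chi_H|v|^2dx\leqslant2A(H)$. We apply the lower bound in (\ref{hess}) to the term with $\chi$, and the upper bound to the term with $\chi_H$. Since $|v|^2=|v'|^2+w^2$, we obtain, for all $y$ and $t$,
\begin{equation}\label{point}
c\int\limits_{|x'-y|<2}\rho(x',t)dx'\leqslant\partial_tY(y,t)+C\Big(\frac GR+A(H)+R^3HG^{\frac12}\|w(\cdot,t)\|_{L_b}\Big).
\end{equation}

\emph{Step 3. Integration against the energy density.} Multiply (\ref{point}) by $\rho(y,t)$ and integrate over $\R^2\times I$. A unit square has diameter less than $2$, so
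$$\int\limits_{\R^2}\rho(y,t)\int\limits_{|x'-y|<2}\rho(x',t)dx'dy\geqslant\alpha(0,t)^2 .$$
Also $\int_I\|w\|_{L_b}dt\leqslant M$. Therefore
\begin{equation}\label{almost}
c\int\limits_I\alpha^2dt\leqslant\int\limits_I\int\limits_{\R^2}\rho\,\partial_tY\,dydt+C\Big(\frac{G^2}R+G\,A(H)+R^3HMG^{\frac32}\Big).
\end{equation}
Let $\Psi(x,t):=Y(x',t)\chi(x_3)$. Integrating by parts in time and using (\ref{lei}), we find that the first term on the right of (\ref{almost}) equals
$$\Big[\int|v|^2\Psi dx\Big]_{t_1}^{t_2}-\int\limits_I\int\Big(|v|^2\Delta\Psi-2|\nabla v|^2\Psi+(|v|^2+2p)\,v\cdot\nabla\Psi\Big)dxdt .$$
The function $\Psi$ is supported in $S(0,2)$. By (\ref{Y}) and $h\leqslant G^{1/2}$, the terms quadratic in $v$ are at most $CR^3HG^{3/2}$. For the last term we use
$$\|h\|_{L_4(I)}^4\leqslant G^{\frac32}\int\limits_I\|w\|_{L_b}dt\leqslant MG^{\frac32}.$$
By (\ref{cubic}), this term is at most
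$$CR^3H\|h\|_{L_4(I)}G^{\frac32}\leqslant CR^3HM^{\frac14}G^{\frac{15}8}.$$
Since $G\geqslant1$ and $M\geqslant2$, (\ref{int}) follows from (\ref{almost}).
\end{proof}

\begin{lemma}\label{flux}
For all $0<\eta\leqslant1$ and $H\geqslant1$,
\begin{equation}\label{fl}
P(1)\leqslant\eta\,G+\Big(\frac M\eta\Big)^C\big(A(H)+H^8\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $X^2$ denote the right-hand side of (\ref{int}). Note that
$$\frac1a+\frac1{2b}+\frac3{2b}=\frac{1+\delta}2+\frac1{2b}<1 .$$
So (\ref{vel}), Lemma \ref{interaction} and H\"older's inequality in time give, for every $z$,
$$\int\limits_I\|w\|_{L_b(\R^3)}\|v\|^2_{L_{2b'}(S(z,1))}dt\leqslant CMX^{\frac1b}G^{1-\frac1b}.$$
Up to a null set, $S(z,J)$ is a union of $J$ slabs $S(z_j,1)$. Using (\ref{pres}), and summing over unit slabs against the exponential weight in the definition of $P$, we get
$$P(1)\leqslant CMJX^{\frac1b}G^{1-\frac1b}+CMJ^{-\frac2b}G .$$

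Put $B:=M/\eta\geqslant2$, so that every constant can be absorbed into a power of $B$. Choose an integer $2\leqslant J\leqslant B^C$ for which the last term is at most $\eta G/4$. By Young's inequality, the first term is at most $\eta G/4+LX$ with $L\leqslant B^C$. Now
$$LX\leqslant CL\Big(R^{-\frac12}G+G^{\frac12}A(H)^{\frac12}+(R^3HM)^{\frac12}G^{\frac{15}{16}}\Big).$$
Choose $2\leqslant R\leqslant B^C$ such that $CLR^{-1/2}\leqslant\eta/4$. By Young's inequality again, the other two terms are at most $\eta G/8+B^CA(H)$ and $\eta G/8+B^CH^8$ respectively. Adding these bounds gives (\ref{fl}).
\end{proof}

The next lemma is the energy estimate of \cite{CW,WWZ}, in the form that we need. Let
$$\Gamma(\xi,\tau):=(4\pi\tau)^{-\frac12}\exp\Big(-\frac{\xi^2}{4\tau}\Big).$$

\begin{lemma}\label{heat}
Let $z\in\R$, $0<t_0\leqslant T$ and $r>0$, and let $n\geqslant0$ be an integer. Put $r_k:=2^{-k}r$ and $\Phi(x,t):=\Gamma(x_3-z,t_0+r_n^2-t)$. Then
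\begin{equation}\label{weighted}
\begin{split}
\sup_{t\in I(t_0,r)}\int|v|^2\Phi\,dx&+\int\limits_{I(t_0,r)}\int|\nabla v|^2\Phi\,dxdt\\
&\leqslant C\Big(U_0+A(r)+\sum_{k=0}^nP(z,t_0,r_k)\Big).
\end{split}
\end{equation}
In particular,
\begin{equation}\label{GP}
G(r_n)\leqslant C_0\Big(1+U_0+A(r)+\sum_{k=0}^nP(r_k)\Big)
\end{equation}
with an absolute constant $C_0\geqslant1$.
\end{lemma}

\begin{proof}
Let $t_1=\max\{t_0-r^2,0\}$. Since $\partial_t\Phi+\Delta\Phi=0$, (\ref{lei}) gives, for $t\in I(t_0,r)$,
\begin{equation*}
\begin{split}
\int|v|^2\Phi\,dx\Big|_t&+2\int\limits_{t_1}^t\int|\nabla v|^2\Phi\,dxdt'\\
&=\int|v|^2\Phi\,dx\Big|_{t_1}+\int\limits_{t_1}^t\int(|v|^2+2p)\,w\,\partial_3\Phi\,dxdt' .
\end{split}
\end{equation*}
If $t_1=0$, the first term on the right is at most $U_0$. Otherwise $\Phi(x,t_1)\leqslant Cr^{-1}\exp(-|x_3-z|/r)$, and this term is at most $CA(r)$.

For the flux we use the bound
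$$|\partial_3\Phi(x,t')|\leqslant Cr_k^{-2}\exp(-|x_3-z|/r_k).$$
For $k<n$ it holds when $r_{k+1}^2\leqslant t_0-t'\leqslant r_k^2$, and for $k=n$ it holds when $0\leqslant t_0-t'\leqslant r_n^2$. This proves (\ref{weighted}). Since $\Phi\geqslant c/r_n$ on $S(z,r_n)\times I(t_0,r_n)$, (\ref{GP}) follows.
\end{proof}

We can now prove Theorem \ref{super}.

\medskip\noindent\emph{Proof of (i).}
Let $0<r\leqslant1$, $n\geqslant0$, $r_k=2^{-k}r$ and $M\geqslant2+Nr_n^{-\delta}$. For $0\leqslant k\leqslant n$, we apply Lemma \ref{flux} to the solution rescaled by $r_k$, with $H=2^k$:
$$P(r_k)\leqslant\eta\,G(r_k)+(M/\eta)^C\big(A(r)+2^{8n}\big).$$
The number $G^*:=\max_{0\leqslant k\leqslant n}G(r_k)$ is finite by (\ref{energy}). By (\ref{GP}), applied to each of the scales $r_0,\dots,r_n$,
$$G^*\leqslant C_0\big(1+U_0+A(r)\big)+C_0(n+1)\Big(\eta\,G^*+(M/\eta)^C\big(A(r)+2^{8n}\big)\Big).$$
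Taking $\eta=1/(2C_0(n+1))$, we arrive at the recursion
\begin{equation}\label{rec}
G(2^{-n}r)\leqslant\big((n+1)M\big)^C\big(G(r)+U_0+2^{8n}\big).
\end{equation}

Fix an integer $\ell\geqslant1$ and put
$$M:=2+N2^{\delta\ell},\qquad\lambda:=\log\big((\ell+1)M\big),\qquad n:=\big\lceil\sqrt{\ell\lambda}\,\big\rceil .$$
We pass from scale $1$ to scale $2^{-\ell}$ in at most $\ell/n+1$ steps, each of at most $\min\{n,\ell\}$ dyadic scales. By (\ref{rec}), each step multiplies $G+U_0+2^{8n}$ by at most $\exp(C\lambda)$. Hence
\begin{equation}\label{log}
\log G(2^{-\ell})\leqslant C\big(\sqrt{\ell\lambda}+\lambda\big)+\log\big(G(1)+U_0+1\big).
\end{equation}
We have $\lambda/\ell\to\delta\log2$ as $\ell\to\infty$ if $N>0$, and $\lambda/\ell\to0$ if $N=0$. Also $G(r)\leqslant2G(2^{-\ell})$ for $2^{-\ell-1}<r\leqslant2^{-\ell}$. Thus $\kappa\leqslant C\sqrt\delta$.

\medskip\noindent\emph{Proof of (ii).}
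We first show that the flux is small at most heights. Let $a_0=\min\{a,b\}$ and, at unit scale,
$$W(z):=\big\|\,\|w\|_{L_b(S(z,1))}\big\|_{L_{a_0}(I)} .$$
Then $W\leqslant N$. Since $a_0\leqslant b$, Minkowski's inequality gives $\|W\|_{L_b(\R)}\leqslant2N$. Note that $\frac1{a_0}+\frac3{2b}\leqslant1$. So Lemma \ref{slab}, with $J=2$ and $\alpha\leqslant G(1)$, gives
$$\int\limits_I\int\limits_{S(z,1)}|w|(|v|^2+2|p|)dxdt\leqslant CG(1)W(z).$$
Summing over unit slabs, we get $\|P(\cdot,t,1)\|_{L_\mu(\R)}\leqslant CNG(1)$ for all $\mu\geqslant b$. Let $\kappa'>\kappa$. After rescaling, for $0<r\leqslant1$ and $0<t\leqslant T$,
\begin{equation}\label{Pmu}
\|P(\cdot,t,r)\|_{L_\mu(\R)}\leqslant CNr^{\frac1\mu-\delta}G(r)\leqslant C_v\,r^{\frac1\mu-\delta-\kappa'} .
\end{equation}

Now take $r=1$ and $t_0<T$ in (\ref{weighted}). Letting $t\uparrow t_0$ and then $n\to\infty$, we find
$$U(z,t_0)\leqslant C_v+C\sum_{k=0}^\infty P(z,t_0,2^{-k}).$$
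Put $\mu=\max\{m,b\}\leqslant b_0m$. If $m\sqrt\delta\leqslant c_*$ and $c_*$ is small enough, then (i) gives $\delta+\kappa<1/\mu$. We choose $\kappa'>\kappa$ with $\delta+\kappa'<1/\mu$. By (\ref{Pmu}), the series is bounded in $L_\mu(\R)$ uniformly in $t_0$. The function $U(\cdot,t_0)$ is bounded in $L_1(\R)$ by (\ref{energy}). It is therefore bounded in $L_\mu(\R)$, and hence in $L_m(\R)$.

\medskip\noindent\emph{Proof of (iii).}
We use two known criteria for suitable weak solutions. Put $Q(x,r):=B(x,r)\times]T-r^2,T[$. There is an absolute constant $\varepsilon_0>0$ such that $x\notin\Sigma$ in each of the following cases:
\begin{equation}\label{crit1}
\frac1{r^2}\int\limits_{Q(x,r)}(|v|^3+|p|^{\frac32})dydt<\varepsilon_0\quad\mbox{for some }0<r<\sqrt T,
\end{equation}
\begin{equation}\label{crit2}
\limsup_{r\to0}\ r^{-\frac56}\|\nabla v\|_{L_{3/2}(T-r^2,T;L_2(B(x,r)))}<\varepsilon_0 .
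\end{equation}
For (\ref{crit1}), see \cite{CKN,Lin}. Criterion (\ref{crit2}) is a case of the velocity gradient criterion in \cite[Theorem 1.1]{GKT}.

Let $r_k=2^{-k}$, and suppose that $\sum_kP(z,T,r_k)<\infty$ for some $z$. We claim that the plane $x_3=z$ does not meet $\Sigma$. By (\ref{weighted}) with $r=1$ and $t_0=T$, and by Fatou's lemma,
$$K^2:=\sup_{0<r\leqslant1}\frac1r\int\limits_{I(T,r)}\int\limits_{S(z,r)}|\nabla v|^2dxdt<\infty,$$
$$\int\limits_{I(T,1)}\int|\nabla v|^2\,\Gamma(x_3-z,T-t)dxdt<\infty .$$
Fix $0<\tau<1$. On $S(z,r)\times]T-r^2,T-\tau r^2[$ we have $\Gamma(x_3-z,T-t)\geqslant c(\tau)/r$. So the integral of $|\nabla v|^2$ over this set is $o(r)$ as $r\to0$. We apply H\"older's inequality separately on $]T-r^2,T-\tau r^2[$ and on $]T-\tau r^2,T[$. It shows that the upper limit in (\ref{crit2}) is at most $K\tau^{1/6}$ whenever $x_3=z$. As $\tau$ is arbitrary, the claim follows.

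Let $\kappa'>\kappa$ and
$$Z_k:=\{z\in\R:P(z,T,r_k)>r_k^{\kappa'}\}.$$
By the claim, every $x\in\Sigma$ has $x_3\in Z_k$ for infinitely many $k$. Let $\{z_i\}$ be a maximal $r_k$-separated subset of $Z_k$. By the form of the weight in $P$, we have $P(z,T,r_k)\geqslant r_k^{\kappa'}/2$ on the disjoint intervals $|z-z_i|<r_k/2$. So (\ref{Pmu}), with $\mu=b$, shows that there are at most $C_vr_k^{-b(\delta+2\kappa')}$ points $z_i$.

Let $r_k<\sqrt T$. By the rescaled form of (\ref{cubic}) and by (\ref{crit1}), a $2r_k$-separated subset of $\Sigma\cap S(z_i,r_k)$ has at most $CG(r_k)^{3/2}$ points. Hence $\{x\in\Sigma:x_3\in Z_k\}$ can be covered by $C_vr_k^{-d}$ balls of radius $2r_k$, where
$$d=b(\delta+2\kappa')+\tfrac32\kappa' .$$
For any $k_0$, the balls with $k\geqslant k_0$ cover $\Sigma$. Therefore $\dim_H\Sigma\leqslant d$. Letting $\kappa'\downarrow\kappa$ and using (i), we obtain (iii).

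\medskip\noindent\emph{Proof of (iv).}
Decreasing $c_*$ if necessary, we have $\dim_H\Sigma<1$, and (\ref{mixed}) holds with $m=2$. Let $\varepsilon>0$. By (\ref{energy}), $v\in L_3$ and $p\in L_{3/2}$ in $\R^3\times]0,T[$. So (\ref{lei}), tested with a cut-off function that vanishes in a large ball, yields an $R$ such that
$$\sup_{t<T}\int\limits_{|x|>R}|v|^2dx\leqslant\varepsilon .$$
The projection of $\Sigma\cap\overline{B(0,R)}$ to the $x_3$-axis has measure zero. It thus lies in an open set $O$ so small that
$$\sup_{t<T}\int\limits_{x_3\in O}|v|^2dx\leqslant|O|^{\frac12}\sup_{t<T}\|U(\cdot,t)\|_{L_2(\R)}\leqslant\varepsilon .$$
The compact set $\{|x|\leqslant R,\ x_3\notin O\}$ does not meet $\Sigma$. Near it, $v$ is bounded up to time $T$, and so is $\nabla v$ by interior regularity \cite{Serrin}. Hence $v(\cdot,t)\to v(\cdot,T)$ uniformly on this set. It follows that
$$\limsup_{t\uparrow T}\|v(\cdot,t)\|_{L_2}^2\leqslant\|v(\cdot,T)\|_{L_2}^2+2\varepsilon .$$
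As $\varepsilon$ is arbitrary, the weak convergence is strong. $\Box$

\section{Proofs of Theorem \ref{endpoint} and Corollary \ref{rate}}

In this section $b_0=3$, so the constants $C$, $C_*$ and $c_*$ are absolute. Splitting $w$ at the level $|w|=1$, as in \cite[Lemma 2.1]{BS}, we have, for $2<b<3$,
\begin{equation}\label{split}
\|w\|_{L_b}^b\leqslant\|w\|_{L_2}^2+\frac3{3-b}\|w\|_{L^{3,\infty}}^3 .
\end{equation}

\medskip\noindent\emph{Proof of Theorem \ref{endpoint}.}
By (\ref{energy}), (\ref{weak}) and (\ref{split}), condition (\ref{hyp}) holds with $a=\infty$ and every $b\in[\frac52,3[$. Here $\delta=3/b-1$ can be made arbitrarily small. So Theorem \ref{super} gives all the assertions except (\ref{main}).

For (\ref{main}), let $\ell\geqslant5$ and choose $b=3\ell/(\ell+1)$. Then $\delta=1/\ell$, and (\ref{split}) gives $N\leqslant C_v\ell$ with $C_v$ independent of $\ell$. Thus, for all large $\ell$,
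$$\lambda=\log\big((\ell+1)(2+2N)\big)\leqslant3\log\ell .$$
The constant in (\ref{log}) does not depend on $b\in[\frac52,3]$. Therefore
$$\log G(2^{-\ell})\leqslant C\sqrt{\ell\log\ell}$$
for all large $\ell$, which is (\ref{main}). $\Box$

\medskip\noindent\emph{Proof of Corollary \ref{rate}.}
After a rotation, $e=e_3$. Let $\gamma=c_0\theta^2$ with $c_0\leqslant1/10$, and suppose that the conclusion fails. Then
$$\|w(\cdot,t)\|_{L^{3,\infty}}\leqslant C_v(T-t)^{-\gamma}\qquad\mbox{for }0<t<T .$$
Put $b=3/(1+\gamma)$ and $a=1/(2\gamma)$. By (\ref{split}),
$$\|w(\cdot,t)\|_{L_b}^a\leqslant C_v(T-t)^{-\frac{1+\gamma}2},$$
which is integrable. So (\ref{hyp}) holds with $\delta=5\gamma\leqslant\frac12$.

Fix $c_0$ so small that $C_*\sqrt{5c_0}<1$ and $2\sqrt{5c_0}\leqslant c_*$. By Theorem \ref{super}, $\kappa<\theta$ and no energy is lost at $T$. On the other hand, (\ref{typeII}) implies $A(r_k)\geqslant r_k^{-\theta}$, so that $\kappa\geqslant\theta$. Under either hypothesis of the corollary we have reached a contradiction. $\Box$

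\end{document}
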